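\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{The integral Hodge conjecture and its defect\\ for all 3-folds of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

On a smooth complex projective 3-fold $X$, the failure of the integral Hodge conjecture is measured by one finite abelian group: the integral Hodge classes in $H^4(X,\Z)$ modulo the classes of algebraic 1-cycles. We call this group $Z(X)$ the {\it defect}. Voisin showed that it vanishes when $X$ is uniruled, and when $K_X$ is trivial and $b_1(X)=0$ \cite{Voisinint}. Grabowski did the same for abelian 3-folds \cite{Grabowski}. Totaro went on to prove that $Z(X)=0$ whenever $X$ has Kodaira dimension zero and $h^0(X,K_X)>0$ \cite[Theorem 4.1]{Totaro}.

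The assumption on $h^0(X,K_X)$ cannot simply be omitted. Benoist and Ottem found counterexamples among products of an Enriques surface and an elliptic curve \cite{BO}, Diaz among Kummer 3-folds \cite{Diaz}, and Alexandrou among products of a bielliptic surface and an elliptic curve \cite{Alexandrou}. Totaro's theorem, applied to the canonical cover, bounds the exponent of $Z(X)$, but not its number of generators.

This paper treats all 3-folds of Kodaira dimension zero. Our first result weakens Totaro's assumption to: $h^0(X,K_X)>0$ {\it or} $b_1(X)=0$. Under this assumption, the integral Hodge conjecture is true on a minimal model $Y$ of $X$. That is, every Hodge class in $H^4(Y,\Z)$ is represented by a 1-cycle that misses the singular points (Theorem \ref{minimal}). This covers every singular minimal 3-fold of Kodaira dimension zero. For $X$ itself, the only remaining obstruction lies in the local fundamental groups at the non-Gorenstein points of $Y$. Thus all torsion classes in $H^4(X,\Z)$ are algebraic, and $Z(X)=0$ if $Y$ has at most one non-Gorenstein point (Corollary \ref{local}). Totaro's theorem is the case where there is none.

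Our second result is the optimal bound for the defect, with no assumption beyond Kodaira dimension zero (Theorem \ref{bound}). If $Z(X)$ has order $\prod_p p^{a_p}$, then
$$\sum_p (p-1)\,a_p\leq 21,$$
and for odd $p$ the $p$-primary part of $Z(X)$ is $(\Z/p)^{a_p}$. Conversely, for every prime $p$, each group $(\Z/p)^a$ with $(p-1)a\leq 21$ is the defect of a 3-fold of Kodaira dimension zero. In particular, the largest possible defect has order exactly $2^{21}$. This stops short of a full list of the groups $Z(X)$: we do not decide whether $Z(X)$ can have an element of order 4, or order divisible by two different primes.

Like Voisin and Totaro, we find curves on special members of a family of surfaces of high degree. The point is that a non-Gorenstein minimal model has $\chi(O_Y)>0$, which gives the family more parameters than the Noether-Lefschetz condition requires. Their analysis of that condition uses a symmetric pairing which is lost when $K_Y$ is nontrivial. We use the Ax-Schanuel theorem of Bakker and Tsimerman \cite{BT} instead. That way of producing Hodge loci comes from \cite{BKU,ES,KU}, and Mason applied it to surfaces in Fano and Calabi-Yau 3-folds \cite{Mason}. The examples that attain the bound adapt the degeneration of Benoist and Ottem.

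\section{Notation}

Varieties are over $\C$. Homology and cohomology have integer coefficients unless we say otherwise. For a smooth projective 3-fold $X$, we identify $H^4(X)$ with $H_2(X)$, and write $\Alg\subset\Hdg$ for the subgroups of algebraic classes and Hodge classes. The group $Z(X)=\Hdg/\Alg$ is finite by the hard Lefschetz theorem, and it is a birational invariant \cite[Lemma 15]{Voisinsome}. Put $q=h^1(X,O)$.

If $X$ has Kodaira dimension zero, then it is birational to a terminal projective 3-fold $Y$ with $K_Y$ torsion \cite{KM,Kabundance}. We call any such $Y$ a {\it minimal model}. Its singularities are isolated and rational. We write $U$ for its smooth locus. We will take $X$ to be a resolution of $Y$ which is an isomorphism over $U$, with exceptional set a simple normal crossing divisor $D$.

The {\it index} $I$ is the order of $K_Y$ in the divisor class group. Thus $I=1$ exactly when $h^0(X,K_X)>0$. The index-one cover $\widetilde Y\to Y$ is cyclic of degree $I$ and \'etale over $U$, and $\widetilde Y$ is terminal with trivial canonical bundle. If $q>0$, then $Y$ is smooth, because its Albanese map is an \'etale-locally trivial fibration \cite[Theorem 8.3]{Kalbanese}.

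For a positive integer $n=\prod p^{a_p}$, define its {\it weight} to be
$$w(n)=\sum_p(p-1)a_p.$$
Then $w(mn)=w(m)+w(n)$ and $\log_2 n\leq w(n)\leq n-1$. The weight of a finite group means the weight of its order.

For a smooth projective surface $F$, let $T(F)$ be the lattice $H_2(F)/NS(F)$. Suppose that $p_g(F)=1$ and that a finite group $G$ acts on $F$, multiplying the 2-form by a character of order $n>1$. Since the Hodge structure $T(F)_{\Q}$ is irreducible, $G$ acts on $T(F)$ through this character and makes it a torsion-free $\Z[\zeta_n]$-module. So the coinvariants are
\begin{equation}\label{coinv}
T(F)_G\cong\begin{cases}(\Z/p)^{\rank T(F)/\varphi(n)}&\text{if $n$ is a power of a prime $p$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\section{Examples}

We begin with the 3-folds that show our bound to be sharp.

\begin{proposition}\label{k3}
Let $G=\Z/n$, $n>1$, act on a projective K3 surface $F$, with a fixed point and faithfully on $H^0(F,K_F)$. Then there is an elliptic curve $E$ with a free action of $G$ such that $X=(F\times E)/G$ has $Z(X)\cong T(F)_G$.
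\end{proposition}

\begin{proof}
For any $E$, the 3-fold $X$ has torsion canonical bundle and $h^{2,0}(X)=0$. So all of $H_2(X)$ consists of Hodge classes. The bundle $X\to E/G$ has simply connected fiber $F$, and the fixed point gives a section. Hence $H_2(X)$ is generated by the section and $H_2(F)$, and $T(F)_G\to Z(X)$ is surjective. We will choose $E$ to make it injective.

Let $\mathcal E$ be the Tate family over a disc, with fibers $E_s=\C^*/s^{n\Z}$ for $s\neq0$ and with $E_0$ a cycle of $n$ rational curves. Multiplication by $s$ generates a free action of $G$ on $\mathcal E$. It permutes freely the components of $E_0$, and also the nodes. Let $\mathcal X=(F\times\mathcal E)/G$. Since $H_1(F)=0$, $H_2(G)=0$, and $G$ has a fixed point, the equivariant homology $H_2^G(F)$ equals $H_2(F)_G$. So we have a homomorphism
$$\theta\colon H_2(\mathcal X)=H_2^G(F\times\mathcal E)\to H_2^G(F)\to T(F)_G,$$
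whose restriction to $H_2(F)$ is the natural projection.

No nontrivial element of $G$ preserves an irreducible curve in $F\times E_0$. Therefore every irreducible curve in the central fiber $X_0$ lifts birationally to $F\times E_0$, and so it is killed by $\theta$. The relative Hilbert scheme has countably many components, each proper over the disc. Hence, for $s$ outside a countable set, every curve in $X_s$ is homologous in $\mathcal X$ to a 1-cycle on $X_0$. For such $s$, the map $\theta$ induces a left inverse to $T(F)_G\to Z(X_s)$.
\end{proof}

\begin{corollary}\label{occur}
If $p$ is prime and $0\leq (p-1)a\leq21$, then $(\Z/p)^a$ is the defect of a smooth projective 3-fold of Kodaira dimension zero.
\end{corollary}

\begin{proof}
For $a=0$, take a K3 surface times an elliptic curve. For $\Z/2$, apply Proposition \ref{k3} to the Fermat quartic, which has Picard number 20, with $\Z/4$ scaling one coordinate. Now let $(p-1)a\geq2$.

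There is a K3 surface $F$ with a non-symplectic automorphism $g$ of order $p$, having a fixed point, such that the orthogonal complement $H$ of the invariants in $H^2(F,\Q)$ has dimension $\lfloor 21/(p-1)\rfloor$ over $\Q(\zeta_p)$. For $p=2$ this is a double plane, and for odd $p$ see \cite{AST}. The small deformations of $(F,g)$ are projective. By the local Torelli theorem, their periods fill an open subset of the projectivization of an eigenspace in $H_{\C}$ (of the period quadric in it, if $p=2$). By density of rational points, this open set meets the projectivization of $H'_{\C}$ for some nondegenerate $\Q(\zeta_p)$-subspace $H'\subset H$ of dimension $a$. At a very general point of the intersection, the transcendental lattice spans $H'$. Now apply Proposition \ref{k3} and \eqref{coinv}.
\end{proof}

\begin{example}
Here is a case where our results prove the conjecture. Let $\mu_5$ act with weights $(0,0,1,2,3)$ on the quintic
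$$x_0^5+x_1^3x_3x_4+x_2^5+x_3^5+x_4^5=0.$$
The point $[0,1,0,0,0]$ is the only singular point and the only fixed point. The quotient $Y$ has a terminal singularity of type $cA/5$ there. It has $q=0$, and $K_Y$ has order 5. A resolution $X$ thus has Kodaira dimension zero and $h^0(X,K_X)=0$. By Corollary \ref{local}, it satisfies the integral Hodge conjecture.
\end{example}

\section{Local invariants on terminal 3-folds}

Let $Y$ be a minimal model of Kodaira dimension zero. For a singular point $y$, let $\Sigma_y$ be the link and $r_y$ the Cartier index of $K_Y$ at $y$. The local index-one cover is smooth or an isolated hypersurface singularity \cite[Theorem 3.2]{Reid}, and so its link is simply connected \cite[Theorem 5.2]{Milnor}. Thus $\pi_1\Sigma_y=\Z/r_y$. Define
$$A=H_2(Y,U)=\bigoplus_y H_1(\Sigma_y)\cong\bigoplus_y\Z/r_y.$$
We have an exact sequence
\begin{equation}\label{pair}
H_2(U)\to H_2(Y)\xrightarrow{\ \partial\ } A\to H_1(U).
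\end{equation}
We also write $\partial$ for the composite $H_2(X)\to A$. At a point of type $\frac12(1,1,1)$, it records the parity of the intersection number with the exceptional plane. Ottem and Suzuki used such parities to detect non-algebraic classes \cite{OS}.

\begin{lemma}\label{basic}
The kernel of $H_2(X)\to H_2(Y)$ consists of algebraic classes. For each $y$, the map $H_1(\Sigma_y)\to H_1(U)$ is injective.
\end{lemma}

\begin{proof}
The kernel is the image of $H_2(D)$. For isolated rational 3-fold singularities, $H_2(D)$ is generated by algebraic curves \cite[Lemma 3.1]{Totaro}. For the second statement, the cyclic covering of $U$ given by $\widetilde Y$ restricts over $\Sigma_y$ to a union of copies of the universal cover.
\end{proof}

Suppose now that $Y$ has only quotient singularities. Then $\Sigma_y$ is a lens space. The groups $H^2(\Sigma_y)$ and $H^4(\Sigma_y)\cong H_1(\Sigma_y)$ are generated by $c_1(K_U)$ and its square. Using these generators, identify $A$ with the ring $\prod\Z/r_y$, and write $\bar u\in A$ for the restriction to the links of a class $u$ in $H^2(U)$ or $H^4(U)$. Up to sign, $\partial$ is the composite $H^4(X)\to H^4(U)\to A$. Since $H^2(U,\Q)=H^2(Y,\Q)$, there is a pairing $H^2(U)\times H_2(X)\to\Q$. Let $T\subset H^2(U)$ be the annihilator of $\Hdg$.

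\begin{lemma}\label{products}
Suppose that $Y$ has only quotient singularities. If $u,v\in H^2(U)$ are classes of algebraic line bundles, then $\bar u\bar v\in\partial\Alg$. Also, the order of $\partial\Hdg$ divides $|A|/|\overline T|$.
\end{lemma}

\begin{proof}
The product $uv$ is the class of a 1-cycle on $U$; take its closure in $X$. Next, modulo $\Z$ and up to sign, the pairing of $u\in H^2(U)$ with $\alpha\in H_2(X)$ is the sum over $y$ of the linking numbers of $\bar u$ and $\partial\alpha$ on $\Sigma_y$. So $\partial\Hdg$ is orthogonal to $\overline T$ under a perfect pairing $A\times A\to\Q/\Z$.
\end{proof}

\section{The integral Hodge conjecture for minimal models}

Since $Y$ has isolated singularities, $H^4(Y)\cong H^4_c(U)\cong H_2(U)$. We call an element of this group a Hodge class if its image in $H^4(X)$ is one. In this section we reduce our first theorem to a statement about a variation of Hodge structure, Proposition \ref{cone}.

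\begin{theorem}\label{minimal}
Let $Y$ be a terminal projective complex 3-fold with $K_Y$ torsion. Suppose that $h^0(Y,K_Y)>0$ or $h^1(Y,O)=0$. (This always holds if $Y$ is singular.) Then every Hodge class in $H^4(Y,\Z)$ is a $\Z$-linear combination of classes of complete curves in the smooth locus of $Y$.
\end{theorem}

\begin{proof}
Let $L$ be a sufficiently high power of an ample line bundle on $Y$. Let $B\subset|L|$ be the open set of smooth surfaces $S_t$ contained in $U$. The Lefschetz theorem for quasi-projective varieties shows that $H_2(S_t)\to H_2(U)$ is surjective for general $t$, and hence for all $t\in B$ \cite[Part II, section 1.2]{GM}.

Identify $H_2(S_t)$ with $H^2(S_t)$, and let $V_t$ be the kernel of $H_2(S_t,\Q)\to H_2(X,\Q)$. This is the orthogonal complement of the image $V'_t$ of $H^2(X,\Q)$. As $V'_t$ is a Hodge substructure containing an ample class, we have a direct sum of variations of Hodge structure,
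$$H_2(S_t,\Q)=V'_t\oplus V_t.$$
By Proposition \ref{cone}, there are a point $t$, a ball $\Delta\subset B$ around $t$, and a nonempty open cone in $V_t\otimes\R$ each of whose elements has type $(1,1)$ on $S_s$ for some $s\in\Delta$. By Lemma \ref{monodromy}, the kernel $V_{\Z}$ of $H_2(S_t)\to H_2(U)$ spans $V_t$.

Given a Hodge class $\alpha\in H_2(U)$, lift it to $\beta\in H_2(S_t)$, and write $\beta=v'+v$ rationally, with $v'\in V'_t$ and $v\in V_t$. For each $s\in\Delta$, the map $V'_s\to H_2(X,\Q)$ is an injective morphism of Hodge structures which takes $v'$ to a Hodge class. So $v'$ has type $(1,1)$ on every $S_s$. A translate of a full lattice meets every nonempty open cone. Hence there is a $\gamma\in V_{\Z}$ such that $v+\gamma$, and therefore $\beta+\gamma$, has type $(1,1)$ on some $S_s$. By the Lefschetz $(1,1)$ theorem, $\beta+\gamma$ is the class of a divisor on $S_s$. Its image in $H_2(U)$ is $\alpha$.
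\end{proof}

\begin{corollary}\label{local}
Let $X$ be a smooth projective 3-fold of Kodaira dimension zero with $h^0(X,K_X)>0$ or $b_1(X)=0$. Then:
\begin{enumerate}
\item $Z(X)\cong\partial\Hdg/\partial\Alg$, a subquotient of $\ker(A\to H_1(U))$.
\item Every torsion class in $H^4(X,\Z)$ is algebraic.
\item If some minimal model of $X$ has at most one non-Gorenstein point, then $X$ satisfies the integral Hodge conjecture.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\alpha\in\Hdg$ with $\partial\alpha=0$. By \eqref{pair} and Lemma \ref{basic}, $\alpha$ is the sum of an algebraic class and a class from $H_2(U)$. The latter is then a Hodge class, and so it is algebraic by Theorem \ref{minimal}. This proves (1), and (3) follows by Lemma \ref{basic}. Statement (2) is unchanged by blowing up points or smooth curves, so it suffices to prove it for our chosen resolution. There $H_2(X,U)\cong H^4(D)$ is torsion-free, and so every torsion class comes from $H_2(U)$.
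\end{proof}

Part (3) includes Totaro's theorem. Applying it to $\widetilde Y$, and then pulling back and pushing forward, we get
\begin{equation}\label{killed}
I\cdot Z(X)=0
\end{equation}
for every 3-fold $X$ of Kodaira dimension zero.

\section{The period map of a family of surfaces}

We keep the notation and assumptions of Theorem \ref{minimal} and its proof. Let $h=h^{2,0}(V_t)$.

\begin{proposition}\label{cone}
For a very general $t\in B$ and any ball $\Delta\subset B$ around $t$, there is a nonempty open cone in $V_t\otimes\R$ each of whose elements has type $(1,1)$ on $S_s$ for some $s\in\Delta$.
\end{proposition}

The proof uses three lemmas. The assumption on $h^0(K_Y)$ or $h^1(O_Y)$ enters only in the first.

\begin{lemma}\label{count}
We have $\dim B-h=2\chi(O_Y)+h^0(K_Y)-1\geq0$.
\end{lemma}

\begin{proof}
The space $F^2V_t$ is the kernel of $H^0(S_t,K_{S_t})\to H^1(X,K_X)$. By taking residues, it is $H^0(X,K_X+L)/H^0(X,K_X)$. By Kawamata-Viehweg vanishing and Serre duality, $h=-\chi(X,-L)-h^0(K_Y)$. Since $Y$ has rational singularities, $\dim B=\chi(X,L)-1$. Since $K_X\cdot L^2=0$, Riemann-Roch gives $\chi(X,L)+\chi(X,-L)=2\chi(O_Y)$. This proves the formula.

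If $K_Y$ is trivial, then $\chi(O_Y)=0$ by duality, and $\dim B=h$. Otherwise $h^1(O_Y)=h^3(O_Y)=0$, and $\dim B-h=1+2h^2(O_Y)$.
\end{proof}

\begin{lemma}\label{monodromy}
The space $V=V_t$ is spanned by the vanishing cycles of surfaces with one node in $U$, and these cycles are zero in $H_2(U)$. The monodromy group is Zariski dense in $O(V)$.
\end{lemma}

\begin{proof}
The complement of $B$ in $|L|$ consists of the irreducible dual hypersurface $Y^\vee$ and the hyperplanes $H_y$ of surfaces through the singular points $y$. A loop around $Y^\vee$ acts by reflection in a vanishing cycle, which bounds in $U$. These cycles form a single monodromy orbit. Let $N$ be the group generated by the reflections. As $L$ is sufficiently ample, the hyperplanes $H_y$ are independent. So $\pi_1(|L|-\bigcup H_y)$ is abelian, generated by loops $\tau_y$ around the $H_y$, and the product of these loops is 1.

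Choose a surface in $|L|$ which contains all the points $y$, has one node in $U$, and is smooth elsewhere. Take the base point $t$ and the loops $\tau_y$ in $B$ close to this surface. Then the monodromy of $\tau_y$ is the identity outside a small neighborhood of $y$. It follows that $(\tau_y-1)(\tau_{y'}-1)=0$ on $H_2(S_t)$ for $y\neq y'$, and that every $\tau_y$ fixes the vanishing cycle $\delta$ of the node. The monodromy group is generated by its normal subgroup $N$ and the $\tau_y$. So the vanishing cycles form the single orbit $N\delta$.

Let $V_0\subset V_{\C}$ be their span. By semisimplicity \cite[4.2.6]{HodgeII}, it has an invariant complement $V_1$. The group $N$ acts trivially on $V_1$, and so $V_1$ is a sum of characters of $\pi_1(|L|-\bigcup H_y)$. Each of these characters is nontrivial on at most one $\tau_y$. Since $\prod\tau_y=1$, it is trivial. The universal surface in $X\times|L|$ is a projective bundle over $X$, and so the invariant classes lie in $V'_t$ by the theorem of the fixed part \cite[4.1.1]{HodgeII}. Hence $V_1=0$.

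Thus $N$ is generated by the reflections in one of its orbits, which spans $V$. Such a group is absolutely irreducible, and it is either finite or Zariski dense in $O(V)$ \cite[4.4.2]{WeilII}. If it were finite, the form on $V$ would be definite. That is not the case, since $\delta^2=-2$ and $h>0$.
\end{proof}

The next lemma is a version of Green's infinitesimal Torelli theorem \cite{Green} in which the ambient 3-fold may be singular.

\begin{lemma}\label{torelli}
The period map of $V$ is an immersion at every point of $B$.
\end{lemma}

\begin{proof}
Let $S=S_t$, and write $K$ for the canonical sheaf of $Y$, so that $K_S=K\otimes L|_S$. Let $\epsilon\in H^1(S,TS\otimes L^{-1})$ be the class of the extension
$$0\to TS\to TY|_S\to L|_S\to0.$$
For $L$ sufficiently ample, the following hold for all $t\in B$:
\begin{enumerate}
\item[(a)] $H^1(S,TY\otimes K^2\otimes L^2)=0$.
\item[(b)] $H^0(Y,K\otimes L)\otimes H^0(Y,K\otimes L^2)\to H^0(S,K^2\otimes L^3)$ is surjective.
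\item[(c)] $H^0(Y,TY)\to H^0(S,TY|_S)$ is surjective.
\end{enumerate}
Indeed, all these sheaves are locally free near $S$. So (a) follows from Serre vanishing on $Y$, and (b) from Serre vanishing and \cite[Example 1.2.22]{Lazarsfeld}. For (c), we have $H^1(Y,TY\otimes L^{-1})=0$ because the reflexive sheaf $TY$ has depth at least 2 at every closed point.

Let $g\in H^0(S,L)$ be a tangent vector to $B$ in the kernel of the derivative of the period map. Its Kodaira-Spencer class is $g\epsilon\in H^1(S,TS)$, and $\omega g\epsilon=0$ in $H^1(S,TS\otimes K_S)$ for all $\omega\in H^0(Y,K\otimes L)$. Under the wedge product, $H^1(S,TS)$ is dual to $H^1(S,TS\otimes K_S^2)$. By (a) and (b), the latter space is spanned by elements $\omega\eta\epsilon$ with $\omega\in H^0(Y,K\otimes L)$ and $\eta\in H^0(Y,K\otimes L^2)$. But
$$g\epsilon\wedge\omega\eta\epsilon=\omega g\epsilon\wedge\eta\epsilon=0.$$
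So $g\epsilon=0$. By (c), $g$ comes from a vector field on $Y$. This vector field moves $S$ within its linear system to first order, and so it is tangent to the stabilizer of $L$ in $\Aut(Y)$. That stabilizer is a linear algebraic group. It is finite because $Y$ is not uniruled. Hence $g=0$.
\end{proof}

We use the following case of the Ax-Schanuel theorem \cite[Theorem 1.1]{BT}. Consider a polarized integral variation of Hodge structure on a smooth connected variety $B$, with connected algebraic monodromy group $M$. Let $\phi$ be the period map from the universal cover of $B$ to the corresponding flag variety $\check D$ of $M$. Let $Q\subset\check D$ be an algebraic subvariety, and let $R$ be an irreducible analytic component of $\phi^{-1}(Q)$ with $\codim R<\codim Q$. Then the image of $R$ in $B$ lies in a proper weakly special subvariety. In particular, it lies in an irreducible algebraic subvariety whose connected algebraic monodromy group is smaller than $M$.

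\begin{proof}[Proof of Proposition \ref{cone}]
By Lemma \ref{monodromy}, $M=SO(V)$. Since $L$ is sufficiently ample, $\dim V\geq5$, and so $M$ has no nontrivial proper connected normal subgroup. The variety $\check D$ parametrizes the isotropic $h$-planes $F^2\subset V_{\C}$. Let $t$ be a point where the Mumford-Tate group is the generic one. By Lemma \ref{torelli}, $V_t^{1,1}\neq0$. Choose a nonzero real element $\lambda$ of it; then $\lambda^2\neq0$. The condition $\lambda\in F^1$ says that $F^2\subset\lambda^\perp$, and this defines a subset $Q\subset\check D$ of pure codimension $h$.

We claim that $\{s\in\Delta:\lambda\in F^1V_s\}$ has codimension exactly $h$ at $t$. It is defined by $h$ equations. Suppose that a component through $t$ has codimension less than $h$. By Lemma \ref{count}, that component has positive dimension. By the Ax-Schanuel theorem, it lies in an irreducible algebraic subvariety $B'$ with connected monodromy group $M'\neq M$. Since $B'$ contains $t$, it has the same generic Mumford-Tate group as $B$. Andr\'e's theorem says that the connected monodromy group is normal in the derived group of the generic Mumford-Tate group \cite[Theorem 1]{Andre}. Applied to $B$ and to a resolution of $B'$, it shows that $M'$ is normal in $M$, and so $M'=1$. By the theorem of the fixed part, the period map is then constant on $B'$. This contradicts Lemma \ref{torelli} and proves the claim.

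Flat transport gives a holomorphic map from the total space of the bundle $F^1V$ over $\Delta$ to $V_t\otimes\C$. By the claim, its fiber at $(t,\lambda)$ has dimension $\dim B-h$, which is the difference of the dimensions of the two manifolds. So the map is open near $(t,\lambda)$. Its image is stable under scaling, and hence contains an open cone of real vectors around $\lambda$. Finally, a real vector in $F^1V_s$ has type $(1,1)$.
\end{proof}

This completes the proof of Theorem \ref{minimal}.

\section{The size of the defect}

\begin{theorem}\label{bound}
Let $X$ be a smooth projective complex 3-fold of Kodaira dimension zero, and write $|Z(X)|=\prod p^{a_p}$. Then
$$\sum_p(p-1)a_p\leq21,$$
and in particular $|Z(X)|\leq2^{21}$. For odd $p$, the $p$-primary part of $Z(X)$ is killed by $p$. Conversely, every group $(\Z/p)^a$ with $p$ prime and $(p-1)a\leq21$ occurs as $Z(X)$.
\end{theorem}

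The converse is Corollary \ref{occur}. For the rest, we can assume that $I>1$. By \eqref{killed}, the statement about odd $p$ needs an argument only when $p^2$ divides $I$. We treat $q>0$ here and $q=0$ in the next section.

\begin{lemma}\label{lattice}
Let $\Lambda=\Z^d$ act on a lattice $M$ through a finite group, with $M^\Lambda=0$. Then $w(H_0(\Lambda,M))\leq\rank M$ and $w(H_1(\Lambda,M))\leq(d-1)\rank M$.
\end{lemma}

\begin{proof}
By filtering $M$, we can assume that $M_{\Q}$ is irreducible. Then $M$ is a fractional ideal of $\Z[\zeta]$ for a root of unity $\zeta\neq1$. We can choose a basis of $\Lambda$ whose first element acts by $\zeta$ and whose other elements act trivially. Then $H_0=M/(1-\zeta)M$ and $H_1=H_0^{\oplus(d-1)}$. The group $H_0$ is $\Z/p$ if $\zeta$ has order a power of $p$, in which case $\rank M\geq p-1$. Otherwise it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound} for $q>0$]
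Here $Y$ is smooth, and we take $X=Y$. The Albanese variety $J$ has dimension $q=1$ or 2, since $I>1$. As for any projective manifold with $c_1=0$ in real cohomology, $J'=\Aut^0(Y)$ maps to $J$ by an isogeny. So $Y=(F\times J')/\Gamma$, where $F$ is a fiber of $Y\to J$ and $\Gamma=\ker(J'\to J)$ is a finite abelian group. The fiber $F$ is connected, $K_F$ is torsion, and $H_1(F,\Q)^\Gamma=0$. Let $\Lambda=\pi_1J$. By the Serre spectral sequence, the kernel of $H_2(Y)\to H_2(J)$ is an extension of a quotient of $H_1(\Lambda,H_1F)$ by a quotient of $H_2(F)_\Gamma$.

If $q=2$, then $F$ is an elliptic curve and $I$ is 2, 3, 4, or 6. The group $H_2(F)$ is algebraic, and the image of $\Hdg$ in $H_2(J)$ is a lattice of rank at most 4. By Lemma \ref{lattice} and \eqref{killed}, $w(Z(Y))\leq6+4w(I)\leq18$.

Let $q=1$. Then $h^{2,0}(Y)=0$, and so
$$w(Z(Y))\leq w(T(F)_\Gamma)+w(H_1(\Lambda,H_1F))+w(C),$$
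where $C$ is the cyclic quotient of $Z(Y)$ defined by the degree over $J$. The order of $C$ divides $I$. It also divides the Euler characteristic $e(F)$. Indeed, an orbit of $\Gamma$ of length $m$ on $F$ gives a curve of degree $m$ over $J$, and stratifying $F$ by stabilizers writes $e(F)$ as an integer combination of orbit lengths. We go through the four types of surface.

If $F$ is abelian, then $\varphi(I)\leq\rank T(F)\leq5$. So $I$ has no odd square factor and $w(I)\leq5$. Lemma \ref{lattice} gives $w(Z(Y))\leq5+4+5$.

If $F$ is bielliptic, then $T(F)=0$. Automorphisms of $F$ preserve its two elliptic directions and act on each by a 12th root of unity, and so $I$ divides 12. The group $H_1(F)$ has rank 2. Its torsion has weight at most 2, by Lemma \ref{lattice} applied to the Albanese fibration of $F$. Hence $w(H_1(\Lambda,H_1F))\leq2+2\cdot2$, and $w(Z(Y))\leq10$.

If $F$ is an Enriques surface, then $T(F)=0$, $H_1(F)=\Z/2$, and $e(F)=12$. So $|Z(Y)|$ divides 48.

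Finally, let $F$ be a K3 surface. Then $w(Z(Y))\leq\rank T(F)+w(C)$, with $w(C)\leq w(24)=5$. This suffices if $\rank T(F)\leq16$. Otherwise $F$ has Picard number at most 5. Then it has no free involution, and no nontrivial symplectic automorphism of finite order \cite{Nikulin}. So $\Gamma$ acts through a cyclic group, and a generator has a fixed point by the holomorphic Lefschetz formula. Thus $C=0$, and $w(Z(Y))\leq\rank T(F)\leq21$.

It remains to check the statement about odd primes in the K3 case. It follows from \eqref{coinv}, \eqref{killed}, and the fact that $|C|$ divides 24, unless $I=3^k$ with $k\geq2$. In that case it suffices to show that the Sylow 3-subgroup $\Gamma_3$ has a fixed point, for then $C=0$. Choose $g\in\Gamma_3$ acting on the 2-form by a root of unity $\zeta$ of order $I$. The holomorphic Lefschetz formula reads
$$1+\bar\zeta=\sum_x\frac1{(1-\alpha_x)(1-\beta_x)}+\frac{e(R)}2\cdot\frac{1+\zeta}{(1-\zeta)^2}.$$
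Here $x$ runs over the isolated fixed points of $g$, the eigenvalues at $x$ satisfy $\alpha_x\beta_x=\zeta$, and $R$ is the union of the fixed curves. Suppose that $\Gamma_3$ has no fixed point. Then 3 divides $e(R)$, as well as the number of points $x$ with given eigenvalues. Use the 3-adic valuation with $v(3)=1$. One of $\alpha_x,\beta_x$ has order at least 9, and so each denominator has valuation at most $\frac16+\frac12$. Therefore the right side has positive valuation. The left side is a unit, a contradiction.
\end{proof}

\section{The defect of regular 3-folds}

We now prove Theorem \ref{bound} when $q=0$ and $I>1$. Then $\chi(O_Y)=1+h^{2,0}(X)$, and Corollary \ref{local} applies. The Riemann-Roch formula for terminal 3-folds gives
\begin{equation}\label{rr}
24\chi(O_Y)=\sum_i\Big(r_i-\frac1{r_i}\Big),
\end{equation}
where the $r_i\geq2$ are the indices in the basket of $Y$ \cite[sections 6 and 10]{Reid}. Each non-Gorenstein point $y$ contributes at least one term with $r_i=r_y$. A quotient singularity contributes just that term.

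\begin{lemma}
Theorem \ref{bound} holds if $h^{2,0}(X)=0$.
\end{lemma}

\begin{proof}
By \eqref{rr}, $\sum(r_i-1)=24-m$, where $m=\sum(1-1/r_i)$ is a positive integer. The value $m=1$ would force the indices to be $2,2$, contrary to \eqref{rr}. So $w(A)\leq22$. The map $A\to H_1(U)$ is nonzero by Lemma \ref{basic}, and hence $w(Z(X))\leq21$.

An index $r_i$ with an odd square factor would be 9 or 18. Since $\sum1/r_i$ is an integer, there would be at least two such indices, and by \eqref{rr} they could only be $9,9$. But then $\sum1/r_i$ is not an integer. So the $p$-primary part of $A$ is killed by $p$ for odd $p$.
\end{proof}

From now on, let $h^{2,0}(X)>0$. The structure of $Y$ in this case goes back to Kawamata and Morrison \cite{Kplurigenera,Morrison}; we derive what we need. By Serre duality, $h^1(\widetilde Y,O)=h^2(\widetilde Y,O)>0$, and so $\widetilde Y$ is smooth. By the Beauville-Bogomolov theorem \cite{Beauville}, $Y=W/G$, where $W$ is an abelian 3-fold or a K3 surface times an elliptic curve, and the finite group $G$ acts freely outside a finite set. If $W$ is abelian, we can assume that $G$ contains no nontrivial translation. Let $\psi$ be the character of $G$ on $H^0(W,K_W^{-1})$. It has order $I$, and its multiplicity in $H^0(W,TW)$ is $h^{2,0}(X)$. We will see that $I$ is always 2, 3, 4, or 6, so that only the inequality $w(Z(X))\leq21$ has to be proved.

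\begin{lemma}
If $W=F\times E$ with $F$ a K3 surface, then $w(Z(X))\leq19$.
\end{lemma}

\begin{proof}
The group $G$ acts diagonally and preserves the 2-form on $F$. Each element therefore has a fixed point on $F$, and so $G$ acts faithfully on $E$. Since $q=0$, we get a fibration $Y\to E/G=\P^1$. The stabilizers $G_j$ over the branch points are cyclic, of orders $(n_j)$ equal to
\begin{equation}\label{branch}
(2,2,2,2),\quad(3,3,3),\quad(4,4,2),\quad\text{or}\quad(6,3,2),
\end{equation}
with $n_1=I$. Each $G_j$ acts faithfully on $F$, and the corresponding fiber is $F_j=F/G_j$. All fibers are simply connected. By the Leray spectral sequence, the kernel of $H_2(Y)\to H_2(\P^1)$ is generated by the groups $H_2(F_j)$. The image of each of them contains the image of $H_2(F)$.

Let $H\subset H_2(Y)$ be generated by $H_2(F_1)$ and the algebraic classes. A class in $H_2(F_1)$ lifts to the minimal resolution of $F_1$, which is a K3 surface whose 2-form is pulled back from $Y$. So if the class becomes a Hodge class on $Y$, then it is algebraic by the Lefschetz $(1,1)$ theorem. By Lemma \ref{basic}, it follows that $Z(X)$ injects into $H_2(Y)/H$.

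For $j>1$, let $A_j$ be the sum of the groups $H_1$ of the links of the singular points of $F_j$. For $n_j=2,3,4$, these points are respectively 8 of order 2; 6 of order 3; and 4 of order 4 together with 2 of order 2 \cite{Nikulin}. So $|A_j|=2^8,3^6,2^{10}$. The smooth locus of $F_j$ has fundamental group $G_j$, and $H_2(G_j)=0$. So the analog of \eqref{pair} embeds $H_2(F_j)/H_2(F)$ in the kernel of the surjection $A_j\to G_j$. The Weil divisor class given by a faithful character of $G_j$ has image of order $n_j$ in $A_j$. Hence the image of $H_2(F_j)$ in $H_2(Y)/H$ has order dividing $|A_j|/n_j^2$, which has weight $6$, $8$, or $6$.

By \eqref{killed}, the cyclic quotient given by the degree over $\P^1$ adds at most $w(I)$. In the four cases of \eqref{branch}, the resulting bounds are 19, 18, 14, and 17.
\end{proof}

\begin{lemma}
If $W$ is abelian and $h^{2,0}(X)=1$, then $w(Z(X))\leq20$.
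\end{lemma}

\begin{proof}
We have $H^0(W,TW)=\psi\oplus\sigma$, where $\sigma$ has dimension 2 and determinant 1. So $\sigma\cong\bar\sigma$, and $\sigma$ contains neither $\psi$ nor $\bar\psi$. Galois-conjugate characters have the same multiplicity in $H_1(W,\C)=\psi\oplus\bar\psi\oplus\sigma\oplus\bar\sigma$. It follows that $\sigma\oplus\bar\sigma$ is defined over $\Q$. This gives an equivariant fibration $W\to E$ onto an elliptic curve, whose fibers are abelian surfaces with tangent space $\sigma$.

If $g\in G$ preserves a fiber and $\sigma(g)\neq1$, then $g$ has a fixed point on that fiber. Hence $G$ acts faithfully on $E$, with $E/G=\P^1$. As before, the stabilizers $G_j$ have orders as in \eqref{branch}, and they have generators $g_j$ with product 1. If $\sigma(g_j)=1$, then $G_j$ acts freely on its fiber. Otherwise $G_j$ has a fixed point, $\sigma$ is faithful on $G_j$, and the fiber $F_j$ of $Y\to\P^1$ contains the following singular points:
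$$\begin{array}{c|cccc}
n_j&2&3&4&6\\ \hline
\text{orders}&16\times(2)&9\times(3)&4\times(4),\ 6\times(2)&(6),\ 4\times(3),\ 5\times(2)
\end{array}$$
Each column contributes 24 to \eqref{rr}. Since $\chi(O_Y)=2$, there are exactly two such fibers. The two matrices $\sigma(g_j)$ are inverse to each other, and so they have the same order $n\in\{2,3,4\}$. Accordingly, $w(A)=32,36,28$.

The smooth locus of such an $F_j$ has fundamental group $\Z^4\rtimes G_j$. The characters of this group give a group of Weil divisor classes on $F_j$ of order $2^5,3^3,2^4$. It injects into $A$, because $\Z^4\rtimes G_j$ is generated by elements with fixed points. Using both fibers, $w(\partial\Alg)\geq10,12,8$. Next, $H_1(U)$ maps to the abelianized orbifold fundamental group $(\bigoplus\Z/n_j)/(1,\ldots,1)$ of $E/G$. The image of $A$ there has order $4,9,8$, of weight $2,4,3$. By Corollary \ref{local}, $w(Z(X))\leq20,20,17$.
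\end{proof}

\begin{lemma}
If $h^{2,0}(X)\geq2$, then $w(Z(X))\leq21$.
\end{lemma}

\begin{proof}
Here $W=\C^3/\Lambda$ is abelian, with tangent representation $\psi\oplus\psi\oplus\psi^{-1}$. So $G=\mu_I$, and $I\in\{2,3,4,6\}$ because the action preserves a lattice. A generator $g$ has a fixed point, which we take as origin. Since $\Z[\zeta_I]$ is a principal ideal domain, $W$ is equivariantly isomorphic as a real torus to $C^3$, where $C$ is a real 2-torus on which $G$ acts by rotations. By Corollary \ref{local} and Lemma \ref{products},
\begin{equation}\label{estimate}
w(Z(X))\leq w(A)-w(\overline T)-w(\partial\Alg).
\end{equation}

We first describe $H^2(U)$. Its torsion subgroup is the character group of $\pi_1U=\Lambda\rtimes G$, of order $2^7,3^4,2^5,6$ for $I=2,3,4,6$. This subgroup injects into $A$, because $\pi_1U$ is generated by elements with fixed points. It is the kernel of $H^2(U)\to H^2(W)^G$. For an equivariant homomorphism $l\colon W\to C$, let $u_l\in H^2(U)$ be the pullback of the equivariant class of $0\in C$. By the K\"unneth formula, the classes $u_l$ with $l=x_i$ or $l=x_i+ax_j$, $a\in\operatorname{End}_G(C)$, generate $H^2(W)^G$. So $H^2(U)\to H^2(W)^G$ is surjective. At a singular point, $\bar u_l$ is the tangent character of $C$ if $l$ vanishes there, and is zero otherwise.

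Let $P\subset H^2(U)$ be the subgroup of classes of type $(1,1)$ on $W$, and let $\rho$ be its rank. By the equivariant exponential sequence, these are classes of algebraic line bundles. Both $P$ and $T$ are saturated subgroups containing the torsion. If $I=2$, then $\rank T=15-\rho$. If $I>2$, then $\rank T=9-\rho$, and $\rho\leq5$ because $h^{2,0}=2$.

\medskip
{\it The case $I=2$.} The ring $A$ is the ring of functions from $W[2]=\F_2^6$ to $\F_2$, of dimension 64. Filter it by degree; the associated graded ring is an exterior algebra. The torsion classes give the affine functions. Since $\bar u_l$ has the form $(1+x)(1+y)$, every $\bar u$ has degree at most 2, and its quadratic part is the image of $u$ in $H^2(W,\F_2)$. Hence $\dim\overline T=7+(15-\rho)$.

By Lemma \ref{products}, $\partial\Alg$ contains the 22-dimensional space of functions of degree at most 2. Its graded piece of degree 3 contains the products of linear forms with the $\rho$-dimensional space $N$ of quadratic parts of $\overline P$. These products span a space of dimension at least $\rho$. To see this, pass to initial monomials, and note that each quadratic monomial divides four cubic monomials, while each cubic monomial has three quadratic divisors. So \eqref{estimate} gives $w(Z(X))\leq64-(22-\rho)-(22+\rho)=20$.

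\medskip
{\it The case $I=3$.} Now $A$ is the ring of functions from $W^G=\F_3^3$ to $\F_3$, of dimension 27, with graded ring $\F_3[x,y,z]/(x^3,y^3,z^3)$. The torsion classes give the 4-dimensional space of affine functions, and so $\partial\Alg$ contains the 10-dimensional space of functions of degree at most 2. Thus $\dim Z(X)\leq13-t-c$, where $t$ is the dimension of the quadratic part of $\overline T$, and $c$ is that of the cubic part of $\partial\Alg$.

Since $\bar u_l=\pm(1-l^2)$, the map from $H^2(W)^G/3$ to quadratic forms is surjective, with kernel of dimension 3. So $t\geq6-\rho\geq1$. If $\rho\geq4$, then some element of $\overline P$ has a nonzero quadratic part. The kernel of multiplication by it on linear forms has dimension at most 1, since every combination of $x^3,y^3,z^3$ is the cube of a linear form. So $c\geq2$ in that case. In all cases $t+c\geq3$, and $w(Z(X))\leq2\cdot10$.

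\medskip
{\it The case $I=4$.} There are 8 singular points of order 4 and 28 of order 2, and so $w(A)=44$. Filter $A$ by the degree of the pullback to $W/\pm1$, viewed as a function on $W[2]$. Choose linear coordinates $a_i,b_i$ ($1\leq i\leq3$) on $W[2]$ with $ga_i=a_i$ and $gb_i=b_i+a_i$. The torsion classes give a subgroup of weight 5 and degree at most 1, whose linear parts span $\langle a_1,a_2,a_3\rangle$. It lies in $\overline T$. It also lies in $\partial\Alg$, as we see by multiplying by $c_1(K_U)$. Counting quadratic parts as well, $w(\overline T)\geq5+(9-\rho)$.

Pushing forward cycles from $W/\pm1$ shows that the quadratic part of $\partial\Alg$ contains the image of $1+g$. This image has dimension 6, with basis $a_ia_j$ and $a_ib_j+a_jb_i$ for $i<j$. Let $N$ again be the $\rho$-dimensional space of quadratic parts of $\overline P$. The cubic part of $\partial\Alg$ contains $N\cdot\langle a_1,a_2,a_3\rangle$; call the dimension of this product $c$. Being $g$-invariant, $N$ involves only the monomials $a_ia_j$ and $a_ib_j$, and there are only three of the first kind. Passing to initial monomials gives $c\geq1$ for $\rho\geq1$, $c\geq2$ for $\rho=4$, and $c\geq3$ for $\rho=5$. Thus $c\geq\rho-2$, and
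$$w(Z(X))\leq44-(14-\rho)-(5+6+c)\leq21.$$

{\it The case $I=6$.} By pulling back to $W/\mu_2$ and $W/\mu_3$, we identify $A$ with the product of the invariant subrings of the two rings of functions above. These have dimensions 22 and 14, and so $w(A)=50$. Pushing forward cycles shows that $\partial\Alg$ contains the invariant functions of degree at most 2. These form spaces of dimensions 10 and 7, of total weight 24. Finally, $\overline T$ contains the constants, of order 6, and has $9-\rho\geq4$ independent quadratic parts on $W[2]$. So $w(Z(X))\leq50-7-24=19$.
\end{proof}

This completes the proof of Theorem \ref{bound}.

\end{document}
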